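\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{A rearrangement inequality for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_m$ be the free Dirac operator of mass $m>0$ on $\R^3$, and let $V^*$ be the symmetric decreasing rearrangement of a potential $V\geq0$. We prove that the ground state energy of $D_m-V$ is at least that of $D_m-V^*$ whenever the lower component of the radial ground state does not exceed its upper component. In particular, the inequality holds for every measurable potential with $V^*\leq 4/(5|x|)$. The concentration inequality for Coulomb charges, conjectured by Esteban, Lewin and S\'er\'e and proved by Ammari and Qiu, follows from the same comparison up to the critical charge. The proof flattens the top of the radial potential at constant energy and follows the optimal rearrangement along this deformation. This reduces the problem to a sharp isoperimetric bound for the density of a Dirac spinor in a constant potential.
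\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Fix $m>0$ and let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. We study the operator
\[
D_m=\begin{pmatrix}m&-i\sigma\cdot\nabla\\-i\sigma\cdot\nabla&-m\end{pmatrix}
\quad\text{in }L^2(\R^3;\C^4)
\]
with an attractive electrostatic potential $-V$. We write $V^*$ for the symmetric decreasing rearrangement, and $\mathcal V$ for the set of measurable $V\geq0$ with $V^*\leq C/|x|$ for some $C$. For $V\in\mathcal V$ and $|E|<m$, put
\begin{equation}\label{eq:def}
\begin{gathered}
\cR_E:=(D_m-E)^{-1},\qquad \Lambda_E(V):=\sup\operatorname{spec}\bigl(\sqrt V\cR_E\sqrt V\bigr),\\
\lambda_1(V):=\sup\{E\in(-m,m):\Lambda_E(V)\leq1\},
\end{gathered}
\end{equation}
with $\sup\varnothing=-m$. This is the Birman--Schwinger definition of the ground state energy. When $C<1$, it gives the lowest eigenvalue in $(-m,m)$ of the distinguished realization of $D_m-V$, or $m$ if there is no such eigenvalue; see Section~\ref{sec:BS}. Our main result is that symmetrization lowers this energy.

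\begin{theorem}\label{thm:main}
If $V\geq0$ is measurable and $V^*(x)\leq\frac{4}{5|x|}$, then
\begin{equation}\label{eq:main}
\lambda_1(V)\geq\lambda_1(V^*).
\end{equation}
\end{theorem}

The potential may have singularities, jumps and any number of wells. The coupling $4/5$ exceeds that of a nucleus with $Z=109$. Theorem~\ref{thm:main} is derived from a comparison principle that places no bound on $C$.

\begin{theorem}\label{thm:comp}
Let $V\in\mathcal V$ and $|E|<m$. Suppose that a locally Lipschitz function $u:(0,\infty)\to[0,1]$ satisfies
\begin{equation}\label{eq:ric}
\partial_ru+\frac{2u}r\geq(E+V^*-m)+(E+V^*+m)u^2\quad\text{a.e.}
\end{equation}
Then $\lambda_1(V)\geq E$.
\end{theorem}

If $D_m-V^*$ has a ground state $(f(r)\vp_0,\,ih(r)\frac{\sigma\cdot x}{r}\vp_0)$ with $\vp_0\in\C^2$ and $f>0$, then $u=h/f$ satisfies \eqref{eq:ric} with equality. Hence \eqref{eq:main} holds whenever $0\leq h\leq f$.

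\begin{corollary}\label{cor}
\textup{(i)} Let $v,a>0$ and $va\leq4/5$. Among all measurable sets $\Omega$ of volume $4\pi a^3/3$, the ball minimizes $\lambda_1(v\mathbf 1_\Omega)$.

\textup{(ii)} If $\mu$ is a nonnegative measure of mass $G\in(0,1]$, then $\lambda_1(\mu*|\cdot|^{-1})\geq m\sqrt{1-G^2}$.
\end{corollary}

For Schr\"odinger operators, \eqref{eq:main} is a classical consequence of the P\'olya--Szeg\H{o} inequality; see also \cite{Lut}. That argument is not available here, because $D_m$ is not semibounded and the spin-orbit coupling prevents one from replacing a spinor by its modulus. Esteban, Lewin and S\'er\'e \cite{ELS,ELSs} conjectured the inequality in Corollary~\ref{cor}(ii). Ammari and Qiu \cite{AQ} proved it, together with its equality case, through a two-center resolvent estimate that is specific to Coulomb potentials. Their paper is our starting point.

For general potentials, Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} minimized $\lambda_1$ at fixed $L^p$ norm and asked whether the optimal potential is radial. Theorem~\ref{thm:main} reduces every rearrangement-invariant problem of this kind to radial potentials, as long as it stays within the stated class. An example is the constraint $\|V\|_3=\alpha\leq\frac45(4\pi/3)^{1/3}$. For Lorentz scalar potentials, the computations in \cite{GV} indicate symmetry breaking instead. Related sharp results are the zero-mode bounds of Hijazi \cite{Hij} and Frank and Loss \cite{FL}, and the planar Faber--Krahn inequality of \cite{AQ2}.

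\subsection{Main idea of proof}

We replace $V^*$ in the ball $B_r$ by a constant, chosen so that the solution of the radial Dirac equation is unchanged outside $B_r$. For large $r$ the resulting profile is too shallow to bind at the given energy, however it is rearranged. We show that an optimal rearrangement cannot become critical as $r$ decreases.

Such a rearrangement is constant on a superlevel set $\Omega$ of the density of its eigenfunction. Increasing $r$ moves potential from $\Omega$ to $\partial\Omega$. We therefore have to compare the density in $\Omega$ with its boundary value. After scaling, the equation in $\Omega$ reads
\begin{equation}\label{eq:sys}
\sigma\cdot\nabla\vp=-\chi,\qquad\sigma\cdot\nabla\chi=\vp,
\end{equation}
and the density is $\rho_\eps:=|\vp|^2+\eps|\chi|^2$. From now on $f=j_0$ and $h=j_1$ denote the spherical Bessel functions, which are the moduli of the radial solution of \eqref{eq:sys}. Set
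\[
\Gamma_\eps(R):=\frac{\int_0^R(f^2+\eps h^2)r^2\,dr}{R^3\,(f(R)^2+\eps h(R)^2)}.
\]

\begin{theorem}\label{thm:flat}
Let $0<R<\pi$, $0<\eps\leq1$ and $\eps h(R)^2\leq f(R)^2$. Let $\Omega\subset\R^3$ be a smooth bounded open set with $|\Omega|<|B_R|$. Every solution of \eqref{eq:sys} that is smooth on $\overline\Omega$ satisfies
\begin{equation}\label{eq:flat}
\int_\Omega\rho_\eps\leq3\Gamma_\eps(R)\,|\Omega|\,\max_{\partial\Omega}\rho_\eps .
\end{equation}
\end{theorem}

The radial solution on $B_R$ shows that the constant is sharp. We prove \eqref{eq:flat} by constructing vector fields whose divergence dominates the density, starting from the pointwise inequalities of Section~\ref{sec:point}. For $R\leq12/5$ (Section~\ref{sec:small}) we test the conservation of the stress tensor against a bounded substitute for the position vector, which is supplied by a theorem of Gardiner, Ghergu and Sj\"odin \cite{GGS}. For larger $R$ (Section~\ref{sec:large}) we give different weights to the two components instead. The deformation is carried out in Section~\ref{sec:proof}. The inequalities between functions of one variable are proved in Appendix~\ref{app}.

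\section{Notation and preliminaries}

\subsection{Conventions}
For nonnegative $V,U\in L^1\cap L^\infty$ we write $V\prec U$ if $\int_{B_r}V^*\leq\int_{B_r}U^*$ for all $r$. Rearrangements are right-continuous in $r=|x|$. For a function of $r\in[0,R]$ we also use the variables
\[
s=r^2/2,\qquad L=R^2/2-s.
\]
\emph{A prime denotes $d/ds$ and a dot denotes $d/dL=-d/ds$.} The subscript $R$ denotes the value at $r=R$. Apart from the functions of Section~\ref{sec:bessel}, auxiliary functions are local to the proof that introduces them and to the matching part of the appendix.

\subsection{The Birman--Schwinger operator}\label{sec:BS}
For $V\in\mathcal V$, multiplication by $\sqrt V\in L^{6,\infty}$ is bounded from $H^{1/2}$ to $L^2$ and compact from $H^1$ to $L^2$. Thus $\mathcal K_E=\sqrt V\cR_E\sqrt V$ is bounded and $\mathcal K_E-\mathcal K_0$ is compact. Since $\cR_E$ is strictly increasing in $E$, the function $\Lambda_E(V)$ is nondecreasing. Moreover, $\Lambda_{\tilde E}(V)>1$ for $\tilde E>E$ if $1$ is an eigenvalue of $\mathcal K_E$. The property $\Lambda_E(V)\leq1$ passes to smaller potentials, and to increasing limits in $\mathcal V$.

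Suppose that $V^*\leq C/|x|$ with $C<1$. Theorem~\ref{thm:comp}, whose proof uses only \eqref{eq:def}, applies to $V/C$ with $E=0$ and $u=1$. It gives $\Lambda_0(V)\leq C$. A constant unitary matrix anticommutes with $D_m$, so $\|\mathcal K_0\|\leq C<1$. By \cite{Nen}, $D_m-V$ has a unique self-adjoint realization with domain in $H^{1/2}$, and $E\in(-m,m)$ lies in its spectrum exactly when $1\in\operatorname{spec}\mathcal K_E$. This gives the interpretation of $\lambda_1$ stated after \eqref{eq:def}; compare \cite[Section~8]{AQ}.

\subsection{The radial solution}\label{sec:bessel}
For $0\leq r<\pi$ let $k_\ell=j_\ell/(rj_{\ell-1})$. These functions are smooth in $s$, and they are increasing by their partial fraction expansions. The Bessel recurrences give
\begin{equation}\label{eq:rec}
1/k_\ell=2\ell+1-r^2k_{\ell+1},\qquad k_\ell'=k_\ell(k_\ell-k_{\ell+1}).
\end{equation}
It follows that $k_\ell\geq k_{\ell+1}$, and then that $3k_1\geq5k_2\geq7k_3\geq1$. We abbreviate
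\[
k=k_1,\qquad q=h/f=rk,\qquad Q=rq=1-r\cot r,\qquad p=\tfrac12(1+q^2-k).
\]
Then $f'=-kf$ and $Q'=2p$. The integrals of $f^2r^2$ and $h^2r^2$ over $(0,r)$ equal $r^3f^2p$ and $r^3f^2(p-k)$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma_\eps=\frac{p+\eps(p-k)}{1+\eps q^2}\geq\Gamma_1\geq\frac13\qquad(0\leq\eps\leq1),
\end{equation}
because $q$ increases and $f^2+h^2$ decreases. At $r=12/5$,
\begin{equation}\label{eq:values}
f=0.2814\ldots,\quad k=0.6284\ldots,\quad k_2=0.2445\ldots,\quad Q=3.6200\ldots.
\end{equation}

\section{Pointwise inequalities in a constant potential}\label{sec:point}

Let $\Psi=(\vp,\chi)$ solve \eqref{eq:sys}, so that $\Delta\Psi=-\Psi$. Write $\rho=|\Psi|^2$ and
\[
X_j=\re\langle\vp,\sigma_j\chi\rangle,\qquad
K_\vp=\tfrac12\nabla|\vp|^2+\tfrac13X,\qquad K_\chi=\tfrac12\nabla|\chi|^2-\tfrac13X.
\]
Note that $|X|\leq|\vp||\chi|$. Let $T$ be the symmetric traceless part of the stress tensor $\widetilde T_{jl}=\re\langle\vp,\sigma_l\partial_j\chi\rangle-\re\langle\chi,\sigma_l\partial_j\vp\rangle$. The next lemma is a linearized form of the twistor inequalities used in \cite{Hij,Hij2,FL}.

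\begin{lemma}\label{lem:point}
We have $\dv X=|\vp|^2-|\chi|^2$ and $\dv T=-\frac13\nabla\rho$. For every $a\in\R^3$, every real symmetric traceless matrix $H$, and $\psi\in\{\vp,\chi\}$,
\begin{align}
\dv K_\psi&\geq2a\cdot K_\psi-\tfrac23(1+|a|^2)|\psi|^2,\label{eq:tw}\\
\tfrac12\Delta\rho&\geq a\cdot\nabla\rho+2H:T-\bigl(\tfrac23(1+|a|^2)+|H|^2\bigr)\rho.\label{eq:twT}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:sys}, $\dv X$ has the stated value, $\operatorname{tr}\widetilde T=\rho$, and $\widetilde T$ is divergence free in each index. This proves the identities.

Let $\Pi$ be the orthogonal projection onto the triples of spinors with $\sum_j\sigma_j\eta_j=0$, namely $(\Pi\eta)_j=\eta_j-\frac13\sigma_j\sum_l\sigma_l\eta_l$. Then $|\Pi\nabla\psi|^2=|\nabla\psi|^2-\frac13|\sigma\cdot\nabla\psi|^2$, and
\[
K_\psi=\re\langle\psi,\Pi\nabla\psi\rangle,\qquad \dv K_\psi=|\Pi\nabla\psi|^2-\tfrac23|\psi|^2 .
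\]
Since $|\Pi(a\psi)|^2=\frac23|a|^2|\psi|^2$, expanding $|\Pi(\nabla\psi-a\psi)|^2\geq0$ gives \eqref{eq:tw}.

The triple $\eta_j=\sum_lH_{jl}(-\sigma_l\chi,\sigma_l\vp)$ lies in the range of $\Pi$. It satisfies $|\eta|^2=|H|^2\rho$, $\re\langle\eta,a\Psi\rangle=0$ and $\re\langle\eta,\nabla\Psi\rangle=H:T$. Expanding $|\Pi(\nabla\Psi-a\Psi)-\eta|^2\geq0$ gives \eqref{eq:twT}.
\end{proof}

\section{The density estimate in the small-radius regime}\label{sec:small}

Throughout this section $R\leq12/5$.

\subsection{Two substitutes for the position vector}
The theorem of Gardiner, Ghergu and Sj\"odin \cite{GGS} states the following. On a smooth bounded domain of volume $|B_a|$, the uniform distance from the field $x$ to the set of vector fields with zero divergence and zero curl is at most $a$. We apply it to the components of a slightly enlarged $\Omega$. This gives a field $Y$, smooth on $\overline\Omega$, with
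\[
\dv Y=3,\qquad\operatorname{curl}Y=0,\qquad|Y|\leq R.
\]
The matrix $S:=\nabla Y-I$ is symmetric, traceless and divergence free.

Define $s(x)$ by $\Delta s=3$ in $\Omega$ and $s=R^2/2$ on $\partial\Omega$. Put
\[
P:=\nabla s,\qquad\xi:=P-Y,\qquad D:=2s-|Y|^2.
\]
Since $\Delta D=-2|S|^2$, the maximum principle gives $D\geq0$. Thus $r(x):=\sqrt{2s(x)}$ satisfies $|Y|\leq r\leq R$, and every function of $r$ becomes a function on $\Omega$. We shall use
\begin{equation}\label{eq:geom}
\begin{gathered}
\dv\xi=0,\qquad\dv(SY)=|S|^2,\qquad\nabla D=2\xi-2SY,\\
r^2-|P|^2+2P\cdot\xi=D+|\xi|^2 .
\end{gathered}
\end{equation}
Finally, set $\cB(F):=\int_{\partial\Omega}F|P|$, so that $\cB(1)=3|\Omega|$.

\subsection{Estimates for the upper component}

\begin{proposition}\label{prop:upper}
We have
\[
\int_\Omega|\vp|^2\leq p_R\,\cB(|\vp|^2),\qquad
\int_\Omega\bigl(|\vp|^2-|\chi|^2\bigr)\leq k_R\,\cB(|\vp|^2).
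\]
\end{proposition}

\begin{proof}
Let $A$ and $\mu$ be functions of $r$, with $A>0$ for $r<R$ and $A_R=0$. Put $w=kA-A'/2$, define $v$ by $\dot v+2kv=2\mu$ and $v_R=0$, and let
\[
\cF=\tfrac12A\nabla|\vp|^2+|\vp|^2(wP-v\xi).
\]
Use $\frac12\Delta|\vp|^2\geq a\cdot\nabla|\vp|^2-(1+|a|^2)|\vp|^2$ with $a=-kP+v\xi/A$. This gives
\begin{equation}\label{eq:kato}
\dv\cF\geq|\vp|^2\bigl[3w-A-(k^2A-w')|P|^2+2\mu P\cdot\xi-v^2|\xi|^2/A\bigr].
\end{equation}

\step{Step 1.} Take $A=Q_R-Q$ and $\mu=kk_2A+\vartheta p$, where $\vartheta=(3p-1)/(r^2p)$. Then $w=kA+p$ and $p'=(2k-\vartheta)p$. Hence $3w-A=1+\mu r^2$ and $k^2A-w'=\mu$. By \eqref{eq:geom}, the bracket in \eqref{eq:kato} equals $1+\mu D+(\mu-v^2/A)|\xi|^2$. In Appendix~\ref{app:upper} we check that
\begin{equation}\label{eq:katocond}
v^2\leq\mu A .
\end{equation}
So $\dv\cF\geq|\vp|^2$, while $\cF=p_R|\vp|^2P$ on $\partial\Omega$. This proves the first inequality.

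\step{Step 2.} Take $A=1-f_R^2/f^2$ and $\mu=kk_2$. Then $\dot A=2k(1-A)$ and $w=k$. Also
\begin{align*}
\dv(AX)&=A(|\vp|^2-|\chi|^2)-2k(1-A)P\cdot X\\
&\geq\bigl(A-(1-A)k^2|P|^2\bigr)|\vp|^2-|\chi|^2 .
\end{align*}
Add this to \eqref{eq:kato}, and use $3k=1+\mu r^2$ and $k^2-k'=\mu$. We obtain
\[
\dv(\cF+AX)\geq\bigl[1+\mu D+(\mu-v^2/A)|\xi|^2\bigr]|\vp|^2-|\chi|^2 .
\]
Since $k_2\leq\frac14$ and $\dot A+2kA=2k$, we have $0\leq v\leq A/4$. Thus $v^2/A\leq\frac1{16}<\frac1{15}\leq\mu$. Integration over $\Omega$ proves the second inequality.
\end{proof}

\subsection{The estimate for the total density}\label{sec:total}
Let $\rho_*=f^2+h^2$ and
\[
t=\Gamma_1=1-\frac{2k}{1+q^2},\quad g=\frac{2k^2}{1+q^2},\quad
\delta=\frac{3t-1}{2r^2},\quad\gamma=\frac{3g-2/3}{r^2}.
\]
These functions are smooth in $s$ and satisfy
\begin{equation}\label{eq:tg}
\rho_*'=-2g\rho_*,\quad t'=2gt-2\delta,\quad(sg)'=t(1-t),\quad2g-r^2g^2=(1-t)^2 .
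\end{equation}
Define $A,\zeta,v,c$, all vanishing at $r=R$, by the linear system
\begin{equation}\label{eq:weights}
\begin{aligned}
\dot A&=2tb-gA,&\dot v+2gv&=2\mu-\tfrac23\delta A+2e,\\
\dot\zeta&=\delta A,&\dot c+2gc&=2\delta\zeta+2e,
\end{aligned}
\end{equation}
where $b=1-2\zeta$, $\mu=2\delta b+\gamma A$ and $e=\frac3{40}\zeta$. The next lemma is proved in Appendix~\ref{app:total}.

\begin{lemma}\label{lem:total}
For $r<R\leq12/5$, the functions $A$, $\zeta$, $\dot\zeta$ and $c_1:=c-\zeta^2/A$ are positive, $\mu\geq3e$, and
\[
\frac{v^2}\mu+\frac{2r^2c^2}{3c_1}+\frac{r^2e}{2g}\leq\frac32A .
\]
\end{lemma}

\begin{proposition}\label{prop:total}
We have $\int_\Omega\rho\leq\Gamma_1(R)\,\cB(\rho)$.
\end{proposition}

\begin{proof}
Put $w=tb+gA$. From \eqref{eq:tg} and \eqref{eq:weights},
\begin{equation}\label{eq:wid}
\begin{gathered}
\tfrac12A'+w=\tfrac32gA,\qquad3w+2\zeta-\tfrac23A=1+\mu r^2,\\
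w'-\tfrac32g^2A-\tfrac23r^2\delta^2A=\tfrac23\delta A-\mu .
\end{gathered}
\end{equation}
Consider the fields
\[
Z=-v\xi+cSY-eDP,\qquad
\cF=\tfrac12A\nabla\rho+\rho\bigl(wP+\tfrac23\zeta Y+Z\bigr)+2\zeta TY .
\]
By Lemma~\ref{lem:point},
\begin{align*}
\dv\cF={}&\tfrac12A\Delta\rho+\bigl(\tfrac32gAP+Z\bigr)\cdot\nabla\rho+2T:(\zeta S-\delta A\,P\circ Y)\\
&+\rho\dv\bigl(wP+\tfrac23\zeta Y+Z\bigr).
\end{align*}
Here $P\circ Y$ is the symmetric traceless part of $P\otimes Y$, and $|P\circ Y|^2\leq\frac23r^2|P|^2$.

Apply \eqref{eq:twT} with $a=-\frac32gP-Z/A$ and $H=\delta P\circ Y-\zeta S/A$. The terms containing $\nabla\rho$ and $T$ cancel. By \eqref{eq:wid} we get $\dv\cF\geq(1+J)\rho$, where
\begin{align*}
J={}&\mu(r^2-|P|^2)+\tfrac23\delta AP\cdot\xi+2\delta\zeta P\cdot SY-\frac{\zeta^2}A|S|^2\\
&+\dv Z-2gP\cdot Z-\frac{2|Z|^2}{3A}.
\end{align*}
Now insert \eqref{eq:geom}. The equations for $v$ and $c$ remove the terms in $P\cdot\xi$ and $P\cdot SY$, which leaves
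\[
J=\mu|\xi|^2+c_1|S|^2+(\mu-3e)D+(2ge+\dot e)D|P|^2-\frac{2|Z|^2}{3A}.
\]
We have $|SY|^2\leq\frac23r^2|S|^2$ and $0\leq D\leq r^2$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:total} therefore give
\[
|Z|^2\leq\tfrac32A\bigl(\mu|\xi|^2+c_1|S|^2+2geD|P|^2\bigr).
\]
Hence $J\geq0$. Since $\cF=t_R\rho P$ on $\partial\Omega$, the divergence theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat} for $R\leq12/5$}
All radial functions are now evaluated at $R$. Let $\alpha=\eps\Gamma_\eps/\Gamma_1$ and write
\[
\rho_\eps=\alpha\rho+(1+\eps-2\alpha)|\vp|^2+(\alpha-\eps)(|\vp|^2-|\chi|^2).
\]
By \eqref{eq:Gamma}, $\alpha\geq\eps$. With $\theta=(p-k)/p\in[0,1]$, the number $1+\eps-2\alpha$ is a positive multiple of
\[
(1-\eps)\bigl[1+\theta+2\eps\theta-(1-\theta)\eps q^2\bigr].
\]
This is nonnegative because $\eps q^2\leq1$. Moreover, $\alpha\Gamma_1+(1+\eps-2\alpha)p+(\alpha-\eps)k=\Gamma_\eps$. Propositions~\ref{prop:upper} and~\ref{prop:total} thus give $\int_\Omega\rho_\eps\leq\Gamma_\eps\cB(\rho_\eps)$, and \eqref{eq:flat} follows.\qed

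\section{The density estimate in the large-radius regime}\label{sec:large}

Now let $12/5<R<\pi$.

\subsection{The weights}\label{sec:largeweights}
Set
\[
\nu=1+\eps,\quad\beta=\eps\Gamma_\eps(R),\quad y=1-f_R/f,\quad z=k_2/k,\quad\iota=1/k.
\]
Then $\dot y=k(1-y)$, $\dot\iota=1-z$, $q^2z=3k-1$ and $p-k=\frac12q^2(1-z)$. Define
\begin{align*}
A_2&=2\beta\iota y,&N&=1+(\nu-2\beta)(Q_R-Q)-(k+\tfrac13)A_2,\\
w_2&=\beta(1+zy),&g&=\tfrac\nu2(1-z)-\beta+\tfrac13\beta zy,\\
j&=\beta y(1-\tfrac53z),&w_1&=kN+q^2g.
\end{align*}
Let $A_1$ solve $\dot A_1+2kA_1=2w_1$ and vanish at $r=R$. Finally, put
\begin{gather*}
n=\iota(w_2+j),\qquad c=N-1-\tfrac23A_1,\qquad M=c+n-\tfrac23A_2-\eps,\\
\kappa=\frac{N+q^2n}{w_1+q^2w_2},\qquad a_1=n-\kappa w_2,\qquad a_2=M-a_1 .
\end{gather*}
At $r=R$ we have $A_1=A_2=c=0$, $w_1=\Gamma_\eps$ and $w_2=\eps\Gamma_\eps$. Differentiating with \eqref{eq:rec}, one finds
\begin{equation}\label{eq:largeid}
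\begin{aligned}
\dot A_2+2k_2A_2&=2w_2,&3w_1+r^2(w_1'-\tfrac23k^2A_1)&=N+q^2M,\\
c'+\tfrac23(w_1-w_2)&=2kM,&3w_2+r^2(w_2'-\tfrac23k_2^2A_2)&=n .
\end{aligned}
\end{equation}
The required signs are established in Appendix~\ref{app:large}.

\begin{lemma}\label{lem:large}
If $12/5<R<\pi$ and $\eps q_R^2\leq1$, then $w_1>0$, $a_1\geq0$, $a_2\geq0$ and $0<\kappa\leq3$ on $[0,R]$.
\end{lemma}

In particular $A_1\geq0$. Note also that $\kappa=3$ at $r=0$.

\subsection{An adapted radius function}

\begin{lemma}\label{lem:radius}
There is $s\in C^2(\overline\Omega)$ with $0<s\leq R^2/2$ and $s=R^2/2$ on $\partial\Omega$, such that
\[
\Delta s=\kappa+(3-\kappa)\frac{|\nabla s|^2}{2s},\qquad\int_{\partial\Omega}|\nabla s|\leq3|\Omega| .
\]
\end{lemma}

\begin{proof}
Extend $\kappa$ by $3$ to $s\leq0$. Let
\[
\omega(s)=\exp\Bigl(-\int_0^s\frac{3-\kappa(\tau)}{2\tau}\,d\tau\Bigr),\qquad\Theta(s)=\int_s^{R^2/2}\omega .
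\]
Then $\omega'\leq0$ and $\omega\kappa=3\omega+2s\omega'$. For $\psi=\Theta(s)$ the equation becomes $-\Delta\psi=F(\psi)$ with zero boundary values. Here $F=(\omega\kappa)\circ\Theta^{-1}$ is positive, bounded and Lipschitz. By the Leray--Schauder theorem, the solutions of $-\Delta\psi=\lambda F(\psi)$ contain a connected subset of $[0,1]\times C(\overline\Omega)$ that joins $(0,0)$ to $\lambda=1$.

Write $|\Omega|=|B_{R_0}|$ with $R_0<R$. For such a solution and $0<x\leq R_0$, put
\[
\hat s(x)=\Theta^{-1}(\psi^*(x)),\qquad d(x)=x^{-3}\int_0^x(\omega\kappa)(\hat s(\tau))\,\tau^2\,d\tau-\omega(\hat s(x)).
\]
Talenti's differential inequality \cite{Tal} states that $-\partial_x\psi^*\leq\lambda x^{-2}\int_0^xF(\psi^*)\tau^2\,d\tau$. It gives $\partial_x\hat s\leq x(1+d/\omega(\hat s))$.

Suppose that $2\hat s(x)\geq x^2$ for all $x$. Then
\[
\partial_x(x^3d)=x^2|\omega'(\hat s)|\,(x\,\partial_x\hat s-2\hat s)\leq Cx^3d_+,
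\]
so $d\leq0$ by Gronwall's lemma. It follows that $\partial_x\hat s\leq x$, and hence $2\hat s(x)-x^2\geq R^2-R_0^2>0$. The supposition is therefore both open and closed along the connected set. It holds at $\lambda=0$, so it holds for some solution with $\lambda=1$. For that solution $s>0$, and $d(R_0)\leq0$ is the claimed bound on the flux.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat} for $R>12/5$}
Evaluate all weights at the function $s(x)$ of Lemma~\ref{lem:radius}. Put $P=\nabla s$, $\theta=|P|/r$ and
\[
\cF=A_1K_\vp+A_2K_\chi+(w_1|\vp|^2+w_2|\chi|^2)P-cX .
\]
Apply \eqref{eq:tw} to $\vp$ with $a=-kP$ and to $\chi$ with $a=-k_2P$. The terms in $K_\vp$ and $K_\chi$ cancel, and
\begin{align*}
\dv\cF\geq{}&\bigl[w_1\Delta s+(w_1'-\tfrac23k^2A_1)|P|^2-\tfrac23A_1-c\bigr]|\vp|^2\\
&+\bigl[w_2\Delta s+(w_2'-\tfrac23k_2^2A_2)|P|^2-\tfrac23A_2+c\bigr]|\chi|^2-2kMP\cdot X .
\end{align*}
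We have $\Delta s=\kappa+(3-\kappa)\theta^2$ and $\kappa w_1-N=q^2a_1$. By \eqref{eq:largeid}, the two brackets equal $1+q^2(a_1+\theta^2a_2)$ and $\eps+a_2+\theta^2a_1$. Since $M=a_1+a_2\geq0$, we conclude that
\[
\dv\cF\geq\rho_\eps+a_1(q|\vp|-\theta|\chi|)^2+a_2(q\theta|\vp|-|\chi|)^2\geq\rho_\eps .
\]
On $\partial\Omega$ we have $\cF=\Gamma_\eps(R)\rho_\eps P$. The flux bound in Lemma~\ref{lem:radius} gives \eqref{eq:flat}.\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:comp}}\label{sec:proof}

We first record the properties of optimal rearrangements. Optimization over such classes is a standard tool; see \cite{Bur}.

\begin{lemma}\label{lem:opt}
Let $0\leq U\in L^1\cap L^\infty$ and $|E|<m$. Suppose that $\ell:=\sup_{V\prec U}\Lambda_E(V)>0$.

\textup{(i)} There are $V\prec U$ and a nonzero continuous $\Psi\in H^1$, vanishing at infinity, with $\cR_E(V\Psi)=\ell\Psi$.

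\textup{(ii)} Let $\ell=1$ and $\rho=|\Psi|^2$. If $0\leq\widetilde V\in L^1\cap L^\infty$ and $\Lambda_E(\widetilde V)\leq1$, then
\begin{equation}\label{eq:pert}
\int(\widetilde V-V)\rho\leq C\|\widetilde V-V\|_{3/2}^2,
\end{equation}
with $C$ independent of $\widetilde V$. Moreover, if $t>0$ and $|\{\rho>t\}|=|B_a|$, then
\begin{equation}\label{eq:align}
\int_{\{\rho>t\}}V=\int_{B_a}U^* .
\end{equation}
\end{lemma}

\begin{proof}
(i) The Birman--Schwinger operators of these potentials are compact. A maximizing sequence therefore gives $\cR_E(V_n\Psi_n)=\ell_n\Psi_n$ with $\ell_n\to\ell$. The kernel of $\cR_E$ lies in $L^p$ for $1\leq p<3/2$. By Young's inequality, $\Psi_n$ is bounded, and we normalize $\|\Psi_n\|_\infty=1$. The sequence is then equicontinuous.

After translations we have $|\Psi_n(0)|\geq\frac12$. Along a subsequence, $\Psi_n\to\Psi\neq0$ locally uniformly and $V_n\to V$ weakly-$*$ in $L^\infty$. Both $V\prec U$ and the equation pass to the limit. The regularity and decay of $\Psi$ follow from $V\Psi\in L^1\cap L^\infty$.

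(ii) We have $\langle\widetilde V\Psi,\cR_E\widetilde V\Psi\rangle\leq\int\widetilde V\rho$. With $d=\widetilde V-V$ this reads
\[
\int d\,\rho\leq-\langle d\,\Psi,\cR_E\,d\,\Psi\rangle .
\]
Since $L^{3/2}\subset H^{-1/2}$ and $\Psi$ is bounded, \eqref{eq:pert} follows.

The class $\{V\prec U\}$ is convex. Applying \eqref{eq:pert} along segments issuing from $V$ shows that $V$ maximizes $\int V\rho$ in this class. Hence $\int V\rho=\int U^*\rho^*$. The left side of \eqref{eq:align} never exceeds the right side, so the layer-cake formula gives \eqref{eq:align} for almost every $t$. Right-continuity extends it to every $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Denote the given energy and function by $E_0$ and $\bar u$. Fix $-m<E_1<E<E_0$ and put $\eta=E-E_1$. It suffices to show that $\Lambda_{E_1}(V)\leq1$. By approximation from below, we may assume that $V$ is simple and compactly supported. Then $U:=V^*$ is a step function. Since $\cR_{E_1}\leq(m-E_1)^{-1}$, we may also assume that $E+U(0)>m$.

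\step{Step 1. The deformation.} Let $u$ be the solution of
\[
\partial_ru+2u/r=(E+U-m)+(E+U+m)u^2,\qquad u(0)=0,
\]
and let $(0,r_*)$ be the maximal interval on which it is finite and positive. There $d=\bar u-u$ satisfies
\[
\partial_r(r^2d)\geq r^2\bigl(E_0-E+(E+U+m)(\bar u+u)d\bigr).
\]
Hence $d\geq(E_0-E)r/3$. It follows that $u\leq1$, $r_*<\infty$ and $u(r_*)=0$.

If $E+U$ is replaced by a constant $W>m$, the solution is
\begin{equation}\label{eq:scale}
u_W(r)=\sqrt\eps\,q(R),\qquad\eps=\frac{W-m}{W+m},\quad R=r\sqrt{W^2-m^2}<\pi .
\end{equation}
For fixed $r$ it increases from $0$ to $\infty$ with $W$. Differentiating its equation in $W$ gives $\partial_Wu_W=r\Gamma(1+u_W^2)$, where $\Gamma=\Gamma_\eps(R)$.

For $0<r<r_*$ define $W_r$ by $u_{W_r}(r)=u(r)$, and set $W_{r_*}=m$. Since $U$ is nonincreasing, comparison of the two equations gives $J_r:=W_r-E-U(r)\geq0$. The function $W_r$ is continuous, with right derivative
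\begin{equation}\label{eq:dW}
\partial_rW_r=-J_r/(r\Gamma).
\end{equation}
Consider the nonincreasing profiles and their optimal values
\[
U_r=v_r\mathbf 1_{B_r}+U\mathbf 1_{\R^3\setminus B_r},\quad v_r=W_r-E_1,\qquad
\ell(r)=\sup_{V'\prec U_r}\Lambda_{E_1}(V').
\]
As $r'\to r$, we have $U_{r'}\prec(1+o(1))U_r$ and conversely. So $\ell$ is continuous on $(0,r_*]$. We have $U_{r_*}\leq m-E_1$, and $\cR_{E_1}$ has no eigenvalue. Lemma~\ref{lem:opt}(i) therefore gives $\ell(r_*)<1$. For small $r$ we have $U_r\geq U$, and so $\Lambda_{E_1}(V)\leq\ell(r)$.

It remains to show that $\ell<1$ everywhere. Otherwise there is $r\in(0,r_*)$ with $\ell(r)=1$ and $\ell<1$ on $(r,r_*]$. From now on $V$, $\Psi$ and $\rho$ are those given by Lemma~\ref{lem:opt} for the profile $U_r$ and the energy $E_1$.

\step{Step 2. The density on the top level.} Let $t_0=\rho^*(r)$ and $\Omega_0=\{\rho>t_0\}$. Then $|\Omega_0|=|B_{r_0}|$ with $r_0\leq r$. Since $V\leq v_r$, \eqref{eq:align} forces $V=v_r$ almost everywhere in $\Omega_0$. Thus $D_m\Psi=W_r\Psi$ in $\Omega_0$.

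Take $\eps$ and $R$ from \eqref{eq:scale} with $W=W_r$. Write $\Psi=(\vp,i\sqrt\eps\chi)$ and dilate by the factor $R/r$. The equation becomes \eqref{eq:sys}, the density becomes $\rho_\eps$, and $\eps q(R)^2=u(r)^2\leq1$. Apply Theorem~\ref{thm:flat} to $\{\rho>t\}$ for regular values $t\downarrow t_0$. We obtain $\int_{\Omega_0}\rho\leq3\Gamma|\Omega_0|t_0$. In particular $t_0>0$. Since $3\Gamma\geq1$,
\begin{equation}\label{eq:top}
\int_{\Omega_0}\rho+t_0|B_r\setminus B_{r_0}|\leq4\pi r^3\Gamma t_0 .
\end{equation}

\step{Step 3. A competitor.} Choose $t_1\in(0,t_0)$ with $t_1(J_r+\eta)>t_0J_r$. The set $\Omega_1=\{\rho>t_1\}$ has volume $|B_{r_1}|$ with $r_1>r$. By \eqref{eq:align}, the restriction of $V$ to $\Omega_1\setminus\Omega_0$ is majorized by the restriction of $U_r$ to $B_{r_1}\setminus B_{r_0}$, and their integrals agree. By the Hardy--Littlewood--P\'olya--Ryff theorem \cite{Day}, the former equals $\mathsf TU_r$ for a doubly stochastic operator $\mathsf T$ between these two sets. This means that $\mathsf T$ is positive and preserves constants and integrals. Likewise, $V\mathbf 1_{\R^3\setminus\Omega_1}\prec U_r\mathbf 1_{\R^3\setminus B_{r_1}}$.

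For $r'=r+\tau$ with small $\tau>0$, define
\[
\widetilde V=v_{r'}\ \text{ on }\Omega_0,\qquad\widetilde V=\mathsf TU_{r'}\ \text{ on }\Omega_1\setminus\Omega_0,\qquad\widetilde V=V\ \text{ elsewhere}.
\]
Then $\widetilde V\prec U_{r'}$, so $\Lambda_{E_1}(\widetilde V)<1$. The difference $\widetilde V-V$ is bounded and is $O(\tau)$ in $L^1$. Hence the right side of \eqref{eq:pert} is $O(\tau^{4/3})$.

On the other hand, $t_1\leq\rho\leq t_0$ on $\Omega_1\setminus\Omega_0$, and
\[
U_{r'}-U_r=-(v_r-v_{r'})\mathbf 1_{B_r}+(v_{r'}-U)\mathbf 1_{B_{r'}\setminus B_r}.
\]
By \eqref{eq:top} and \eqref{eq:dW},
\begin{align*}
\int(\widetilde V-V)\rho&\geq-4\pi r^3\Gamma t_0(v_r-v_{r'})+t_1\int_{B_{r'}\setminus B_r}(v_{r'}-U)\\
&=4\pi r^2\bigl[t_1(J_r+\eta)-t_0J_r\bigr]\tau+o(\tau).
\end{align*}
The bracket is positive. This contradicts \eqref{eq:pert} for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
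Theorem~\ref{thm:comp} with $u=\frac12$ gives $\lambda_1(V^*)\geq3m/5$. It is therefore enough to prove $\lambda_1(V)\geq E$ for $0<E<\lambda_1(V^*)$. As before, we may take $V$ simple and compactly supported, with $E+V^*(0)>m$. Let $u$ and $r_*$ be defined as in Step~1 above. We claim that $u\leq1$ on $(0,r_*)$. If $r_*<\infty$, we then have $E+V^*\leq m$ beyond $r_*$. So $u$, extended by zero, satisfies \eqref{eq:ric}, and Theorem~\ref{thm:comp} applies.

Put $\kappa=\sqrt{m^2-E^2}$ and $\tau=(m+E-\kappa)r$. The decaying radial solution of the free equation has the ratio $(\kappa+1/r)/(m+E)$ between its components. If $u$ reached this value at some radius $a$, the Birman--Schwinger operator of $V^*\mathbf 1_{B_a}$ at energy $E$ would have the eigenvalue $1$. This contradicts $E<\lambda_1(V^*)$. Hence $u\leq1$ for $\tau\geq1$.

Now let $\tau\leq1$ and $u_\infty=\kappa/(m+E)$. For $u\leq\frac45$ we have $u^2-u_\infty^2\leq\frac54(1-u_\infty)u^2$, because $(u_\infty-\frac25)^2\geq0$. In that range, $V^*\leq4/(5r)$ gives
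\[
\partial_\tau u\leq\frac{2(2u-1)(u-2)}{5\tau}+\frac54u^2 .
\]
The function $b=2-\frac35\tau-\frac3{20}\tau^2$ satisfies
\[
-\partial_\tau b+\frac{2(2-b)(2b-1)}{5\tau}\geq1.32+0.12\tau-0.09\tau^2>\frac54\qquad(0<\tau\leq1).
\]
Thus $1/b$ is a strict supersolution with values in $[\frac12,\frac45]$. Since $u(0)=0$, we get $u\leq\frac45$ for $\tau\leq1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is a special case of Theorem~\ref{thm:main}. For (ii), Talenti's comparison \cite{Tal} gives $(\mu*|\cdot|^{-1})^*\leq G/|x|$ for smooth compactly supported $\mu$. The general case follows by approximation. The constant $u=G/(1+\sqrt{1-G^2})\leq1$ then satisfies \eqref{eq:ric} with $E=m\sqrt{1-G^2}$.
\end{proof}

\begin{remark}
We have not proved \eqref{eq:main} for all potentials, and we do not determine the cases of equality. The restriction $u\leq1$ comes from the hypothesis $\eps h(R)^2\leq f(R)^2$ in Theorem~\ref{thm:flat}. We do not know whether that hypothesis can be removed.
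\end{remark}

\appendix

\section{Scalar inequalities}\label{app}

\subsection{The upper component}\label{app:upper}

\begin{proof}[Proof of \eqref{eq:katocond}]
Let $x=r^2\leq5.76$. The function $\vartheta$ equals $\frac25$ at $r=0$ and satisfies
\[
x\vartheta'=(2k-\vartheta)(3-x\vartheta)-2\vartheta .
\]
Since $\frac15\leq k_2<\frac14$, \eqref{eq:rec} gives $\frac5{15-x}\leq k<\frac4{12-x}$ for $x>0$. At $\vartheta=\frac13$ the right side is therefore at least $\frac{45-x^2}{9(15-x)}>0$. At $\vartheta=\frac5{12}$ it is less than $-\frac{(5x-12)^2}{144(12-x)}\leq0$. Hence $\frac13\leq\vartheta\leq\frac5{12}$.

Put $z=A/p\leq3Q_R<11$, so that $\dot z=2+(2k-\vartheta)z$. The function $\bar v=A\bigl(\frac14+\frac1{6+z}\bigr)$ satisfies
\[
\dot{\bar v}+2k\bar v=\frac{p+kA}2+p\,\frac{12+12kz+\vartheta z^2}{(6+z)^2}\geq\frac{5p}6+\frac{kA}2\geq2\mu .
\]
Thus $0\leq v\leq\bar v$, and
\[
\frac{v^2}{A^2}\leq\frac1{16}+\frac1{3z}+\frac{z^2-72}{6z(6+z)^2}\leq\frac1{15}+\frac1{3z}\leq\frac\mu A .\qedhere
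\]
\end{proof}

\subsection{The total density}\label{app:total}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
Here $s+L\leq2.88$.

\step{Step 1. The coefficients.} We have $t\geq\frac13$ by \eqref{eq:Gamma}. Also $t\leq\frac23$, because $1+5.76k^2\leq6k$ for $\frac13\leq k\leq0.63$. So $\frac29\leq g\leq\frac14$ by \eqref{eq:tg}.

From $t\rho_*=(1-f^2)/r^2$ and $(t\rho_*)'=-2\delta\rho_*$ we obtain
\begin{gather*}
\delta\rho_*=\sum_{n\geq0}(-1)^n\omega_nr^{2n},\qquad-(\delta\rho_*)'=\sum_{n\geq0}(-1)^n\theta_n\omega_nr^{2n},\\
\omega_n=\frac{(n+1)2^{2n+5}}{(2n+6)!},\qquad\theta_n=\frac{8(n+2)}{(2n+7)(2n+8)}.
\end{gather*}
For $r^2\leq5.76$, the sequences $(\frac27-\theta_n)\omega_nr^{2n}$, $n\geq1$, and $(\frac49-\theta_n)\omega_nr^{2n}$, $n\geq0$, are nonnegative and decreasing. In fact, consecutive ratios are below $0.93$. As $\theta_0=\frac27$, this gives
\begin{equation}\label{eq:rate}
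\tfrac27\,\delta\rho_*\leq-(\delta\rho_*)'\leq\tfrac49\,\delta\rho_* .
\end{equation}
By the upper bound, $\delta$ is nondecreasing. It goes from $\frac2{45}$ at $r=0$ to $0.0736\ldots$ at $r=12/5$. By the lower bound, $(\log(\delta/t))'\leq2\delta/t-\frac27$, so $\delta/t$ does not exceed its initial value $\frac2{15}$. Since $t=\frac13+\frac43s\delta$, we have
\[
\tfrac2{45}\leq\delta\leq\min\Bigl\{\tfrac{2t}{15},\ \tfrac2{45-8s},\ \tfrac3{40}\Bigr\},\qquad t\leq\tfrac13+\tfrac s{10}.
\]
Finally, $\gamma=\frac3{2s^2}\int_0^s(t-\frac13)(\frac23-t)$ and $g=\frac29+\frac23s\gamma$. These formulas give
\[
\tfrac2{135}(1-\tfrac s5)\leq\gamma\leq\tfrac\delta3,\qquad g\leq\tfrac23t .
\]
In particular $\gamma\geq0.00628+0.00296L$.

\step{Step 2. The functions $A$ and $\zeta$.} Let $z=A/b$ and $y=2\delta z=b'/b$. Then
\[
\dot z=2t+(y-g)z\leq\tfrac23+\tfrac s5+(y-\tfrac29)z,\qquad y\leq\frac{4z}{45-8s}.
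\]
Put $z_0(s)=\int_s^{2.88}(\frac23+\frac\tau5)\,d\tau\leq2.75$. The function $4z_0/(45-8s)$ is decreasing. It is less than $0.245$ at $s=0$ and less than $0.215$ at $s=1$.

A continuity argument starting from $r=R$ gives $z\leq z_0$ and $y\leq\frac29$ for $s\geq1$. For $s\leq1$, as long as $y\leq0.26$, we have $z\leq\exp(0.038)z_0\leq1.04z_0$, and hence $y<0.255$. Consequently $b>0$ and $0<z\leq2.86$ for all $r<R$, and
\begin{equation}\label{eq:b}
b(s+\tau)\leq1.04\exp(2\tau/9)\,b(s)\qquad(0\leq\tau\leq L).
\end{equation}
Moreover $\dot A=b(2t-gz)>0$. Therefore
\begin{equation}\label{eq:zeta}
0<\zeta/A\leq\int_s^{s+L}\delta\leq\min\{3L/40,\ 0.18\}.
\end{equation}
Now $\mu/A\geq\frac4{45\cdot2.86}+\gamma\geq0.037+0.0029L$, while $3e/A\leq\min\{0.017L,\,0.0405\}$. Hence $\mu\geq3e$.

\step{Step 3. The function $v$.} By Steps 1 and 2,
\[
0\leq\dot v+2gv\leq4\delta b+2e\leq\tfrac4{15}(\dot A+2gA).
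\]
So $x=v/A$ lies in $[0,\frac4{15}]$. The quantity $I=v^2/A$ satisfies
\[
\dot I+3gI\leq8\delta bx-2tbx^2+4ex\leq\frac{8\delta^2b}t+4ex\leq\frac{16}{15}(\delta b+e).
\]
The integrating factor is $\rho_*^{3/2}$. By \eqref{eq:rate}, $\delta\rho_*^{3/2}$ decays in $s$ at a rate of at least $\frac27+\frac29$. With \eqref{eq:b} and \eqref{eq:zeta} we get
\begin{align*}
I&\leq\frac{16}{15}\int_0^L\Bigl[1.04\,\delta b\exp(-\tfrac27\tau)+\bigl(\tfrac3{40}\bigr)^2A\,(L-\tau)\exp(-\tfrac23\tau)\Bigr]d\tau\\
&\leq2.18\,\delta b+0.0051\,LA\leq1.09\,\mu .
\end{align*}
Here $\delta$, $b$ and $A$ are evaluated at $s$, and we used $0.0051L\leq\gamma$. Thus $v^2/\mu\leq1.09A$.

\step{Step 4. The function $c$.} From \eqref{eq:weights}, $\dot A\geq0$ and \eqref{eq:zeta},
\[
0<\dot c+2gc\leq0.3\,\zeta,\qquad\dot c_1+2gc_1\geq2e-2g\zeta^2/A\geq0.06\,\zeta .
\]
Hence $c_1\geq c/5>0$, and $c\leq0.3\cdot\frac3{80}L^2A$. Since $r^2L^2\leq7.08$ and $r^2L\leq4.15$,
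\[
\frac{2r^2c^2}{3c_1}\leq0.0375\,r^2L^2A\leq0.27A,\qquad\frac{r^2e}{2g}\leq\frac94\Bigl(\frac3{40}\Bigr)^2r^2LA\leq0.06A .
\]
The lemma follows from $1.09+0.27+0.06<\frac32$.
\end{proof}

\subsection{The large-radius regime}\label{app:large}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
We use the notation of Section~\ref{sec:largeweights}. We have $z\leq\frac35$. Also $z'=z(2k_2-k-k_3)\leq0$, because $k\geq\frac53k_2$ and $k_2\leq3/\pi^2\leq3k_3$. By \eqref{eq:values},
\[
k_R\geq0.628,\quad Q_R\geq3.62,\quad z_R\leq0.39,\quad f_R\leq0.282,\quad\eps\leq0.44 .
\]

\step{Step 1. Preliminary bounds.} Let $x=\eps q_R^2\leq1$. At $r=R$, formula \eqref{eq:Gamma} gives
\[
(\nu-4\beta)(1+x)=(1-x)(\nu-2\eps z)+2\eps(k+z-1).
\]
There $k(1-k)\leq0.234<k_2$, that is, $k+z>1$. Hence $4\beta\leq\nu$ and $\beta\leq0.36$. Next,
\begin{equation}\label{eq:Qy}
Q_R-Q\geq3.62\,y,\qquad\iota y\leq L,\qquad\iota-\iota_R\geq(1-z)\iota y .
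\end{equation}
Indeed, if $k_R\leq1$, then $(Qf)'=(1-k)f\geq0$, so $Q_R-Q\geq Q_Ry$. If $k_R>1$, then $Q_R>5.76$, and the monotonicity of $(Q-1)f=-\cos r$ gives $Q_R-Q\geq(Q_R-1)y$. The other two bounds follow from $\frac d{dL}(\iota y)=1-zy$ and $\dot\iota=1-z$. In particular $N\geq1$.

Put $Z=N+Qg=\iota w_1$. Using $Qz=3-\iota$, we compute
\begin{equation}\label{eq:Z}
\begin{aligned}
Z-Z_R&=(\tfrac\nu2-\beta)(Q_R-Q)+\tfrac\nu2(\iota-\iota_R)-\beta y(1+\iota)\\
&\geq\beta\bigl[Q_R-Q+2(\iota-\iota_R)-y(1+\iota)\bigr]\geq0 .
\end{aligned}
\end{equation}
Since $g_R\geq\beta(1-2z_R)$, we get $Z\geq Z_R\geq1+0.79\beta$. Hence $w_1>0$ and $\kappa>0$.

\step{Step 2. The sign of $a_1$.} We have
\[
a_1=\frac{jZ+w_2Qg}{k(Z+Qw_2)},\qquad j\geq0,\qquad g\geq\beta(1-2z+\tfrac13zy).
\]
So $a_1\geq0$ if $z\leq\frac12$. If $z>\frac12$, then $r<1.9$, since $z=0.491\ldots$ at $r=1.9$. In this case $f>0.498$ and $y>0.43$. Moreover $g\geq-\frac13\beta z(1-y)$, and by \eqref{eq:rec},
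\[
1-\tfrac53z=r^2k_2(\tfrac53k_2-k_3)\geq\tfrac{20}{21}r^2k_2^2\geq\tfrac4{21}Qz .
\]
The numerator of $a_1$ is therefore at least
\[
\beta Qz\bigl[\tfrac4{21}y(1+0.79\beta)-\tfrac\beta3(1+0.6y)(1-y)\bigr].
\]
This is nonnegative for $y\geq0.43$ and $\beta\leq0.36$. Thus $a_1\geq0$ everywhere. As $w_2'\leq0$, \eqref{eq:largeid} now gives $\kappa w_2\leq n\leq3w_2$.

\step{Step 3. A lower bound for $a_2$.} We have $a_2=c+\kappa w_2-\frac23A_2-\eps$, and
\[
\iota-\kappa=\frac{r^2(g-j)}{Z+Qw_2},\qquad g-j=\beta(1-2z)(1-y)+\tfrac12(\nu-4\beta)(1-z).
\]
The function $U=r^2(1-z)=r^2-3\iota+\iota^2$ satisfies $U'-k_2U=2-z(1-z)/k_2>0$. Hence $(1+zy)U\leq(1+k_2L)U\leq U_R$. Together with $(1+zy)(1-y)\leq1$, this shows that $w_2r^2(g-j)\leq\beta R^2g_R$. Since $Z_R=\beta\iota_R/\eps$, it follows that
\[
w_2(\iota-\kappa)\leq\beta R^2g_R/Z_R=\beta\iota_R-\eps=:d .
\]
Therefore $a_2\geq H:=c+\iota w_2-\frac23A_2-\beta\iota_R$, and $H_R=0$.

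Now $M=H+\iota j+d$, $\iota w_2=\beta\iota+\frac12zA_2$, $\dot A_2=2\beta(1-zy)$ and $\dot z\geq0$. Using the equation for $c$ in \eqref{eq:largeid}, we find
\[
\frac3{2k}(\dot H+2kH)\geq F:=Z-3d-\beta\iota\bigl[\tfrac32+y(3-6z+\tfrac32z^2)\bigr].
\]
It remains to prove that $F\geq0$.

\step{Step 4. The sign of $F$.} Since $4\beta\leq\nu$,
\[
\frac{F_R}\beta\geq\frac{\eps^{-1}-4.5}{k_R}+\frac{12}{1+\eps^{-1}}\geq5.76k_R-\frac{4.5}{k_R}+\frac{12}{1+5.76k_R^2}>0.11 .
\]
Here the second expression increases with $\eps^{-1}\geq5.76k_R^2$, and the third increases with $k_R\geq0.628$. By \eqref{eq:Qy} and \eqref{eq:Z},
\[
F-F_R\geq\beta y\,[2.62-\iota\Pi(z)],\qquad\Pi(z)=3.5-5.5z+1.5z^2 .
\]
So it suffices to show that $\iota\Pi(z)\leq2.72$.

From $5k_2=1+r^2k_2k_3$ and $k_3\geq\frac17$ we get $k_2\geq(10-\iota)/35$. If $\iota\leq2$, then
\[
\iota\Pi(z)=z\Pi(z)/k_2\leq0.62\cdot35/8<2.72 .
\]
If $2\leq\iota\leq3$, then $z\geq\iota(10-\iota)/35\geq(\iota+1.2)/7$. In particular $z\in[0.4,0.6]$, where $\Pi(z)\leq3.14-4z$. Hence $\iota\Pi(z)\leq\iota(2.46-\frac47\iota)<2.65$. This completes the proof.
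\end{proof}

\end{document}
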